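# Exact error correction and optimal bounds for faulty coarse graining with unknown errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector that misreads the transitions of a small system can conceal dissipation, and a biased detector can feign it. Existing bounds on entropy production from mislabeled transitions therefore assume time-symmetric errors, and they deteriorate as errors become frequent. We address both limitations for partially observed Markov networks. The detector may mislabel transitions, miss them and produce dark counts, all with unknown and biased probabilities, provided its error matrix has full rank. We show that correlations of up to three clicks fix the error-free statistics up to a mixing of "twins", which are states with the same neighbors in the graph of monitored links. Without twins, the error-free bound is recovered exactly at finite error rate. If all transitions are monitored and errors are symmetric, the full entropy production is recovered for every topology. In general, the loss is at most of first order in the error probability. For fully connected networks we calculate its coefficient, which no valid estimator can reduce and which is generically positive whenever there are twins.

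---

***Introduction—*** Entropy production measures how far a system operates from equilibrium, but experiments rarely resolve all the degrees of freedom that contribute to it [1]. Thermodynamic inference therefore seeks lower bounds from partial data. Such bounds follow from the irreversibility of a time series [2,3], from waiting times between visible events [4–6], or from minimizing dissipation over all models compatible with the data [7,8].

Recent work has begun to account for imperfect detectors. Van der Meer and Saito [9] showed that the irreversibility of a faulty record remains a lower bound if the errors are symmetric under time reversal (see also [10]). For mislabeled transitions, they bounded the loss to first order in the error probability and proposed a heuristic correction of isolated errors. Exact corrections are available for mislabeled states if the error matrix is known and invertible [11]. Unknown, asymmetric blackouts [12] and dead times [13] can be compensated if every registered event carries the correct label. These results do not cover wrong labels whose probabilities are both unknown and biased.

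Here we construct a bound that needs neither symmetric errors nor a calibrated detector. Under a simple condition on the monitored links, it loses nothing to the errors. In the error model of Ref. [9], this holds for every error probability below $1/2$. The condition is sharp: whenever it fails, there are networks with an unavoidable loss, whose leading order we calculate exactly.

***A framework for uncalibrated observations—*** For a stationary trajectory $\gamma$ of duration $T$ with time reverse $\tilde\gamma$, the entropy production rate is ($k_B=1$)

$$
\sigma=\lim_{T\to\infty}\frac1T\Big\langle \ln\frac{\mathcal P[\gamma]}{\mathcal P[\tilde\gamma]}\Big\rangle. \tag{1}
$$

Let $\Gamma$ be the error-free record of the monitored transitions and their times, and let $\Gamma^\varepsilon$ be the faulty record. Inserting them into Eq. (1) defines the waiting-time estimator $\hat\sigma$ of Refs. [4,5] and its faulty counterpart $\hat\sigma^\varepsilon$. The argument of Ref. [9] gives

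$$
\mathcal P[\Gamma^\varepsilon|\Gamma]=\mathcal P[\widetilde{\Gamma^\varepsilon}|\tilde\Gamma]\quad\Longrightarrow\quad\sigma\ge\hat\sigma\ge\hat\sigma^\varepsilon. \tag{2}
$$

By the same argument, no repair of $\Gamma^\varepsilon$ that treats both directions of time alike can raise its irreversibility. We therefore correct the statistics of the record instead of individual trajectories. We call a function of these statistics a *valid* estimator if it is at most $\sigma$ for every network and detector in the class defined below.

***Paradigmatic example—*** Suppose that a single link of an arbitrary network is monitored. Its transitions $+$ and $-$ should be registered as $1$ and $0$, but are misread with probabilities $\varepsilon_+$ and $\varepsilon_-$. For $\varepsilon_+\ne\varepsilon_-$, even an equilibrium system shows a current.

In the limit of vanishing separation, two clicks can only stem from a jump across the link and back. Whatever the order of these jumps, the fractions of such pairs that read $11$ and $00$ are

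$$
q_1=(1-\varepsilon_+)\,\varepsilon_-,\qquad q_0=\varepsilon_+(1-\varepsilon_-). \tag{3}
$$

Hence $1-\varepsilon_+$ and $\varepsilon_-$ are the roots of $y^2-(1+q_1-q_0)y+q_1$. Exchanging the roots merely renames $+$ and $-$. The record thus calibrates the detector, much as short waiting times reveal blackouts in Ref. [12]. With several links, however, many sequences can produce a close pair, and a different argument is needed.

***General set-up—*** We consider a stationary, irreducible Markov network with $N<\infty$ states and one transition $x=(ij)$ for each positive rate $k_x=k_{ij}$, $i\ne j$. Every transition has a reverse $\tilde x=(ji)$. The generator has entries $L_{ij}=k_{ij}$ and $L_{ii}=-\lambda_i$, where $\lambda_i$ is the escape rate. We write $p$ for the stationary row vector and $\mathbf 1$ for the column vector of ones.

The monitored transitions form a nonempty set $G$ that is closed under reversal, which we regard as a graph. The set $V$ contains the $n$ states touched by $G$, and $H$ contains the rest.

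Each occurrence of $x\in G$ independently produces a click with symbol $a$ with probability $M_{xa}$. It is missed with probability $1-\sum_aM_{xa}$. Each of the finitely many symbols also appears in independent Poissonian dark counts at a rate $d_a\ge0$. The observer sees the symbols and times of the clicks, but knows none of $L$, $G$, $M$ and $d_a$. Our only further assumption is that

$$
\text{the rows of } M \text{ are linearly independent.} \tag{4}
$$

We refer to a network together with such a detector as a *model*.

In Ref. [9], the symbols are the monitored transitions and

$$
M_{yx}=(1-\varepsilon)\delta_{yx}+\varepsilon\,p_{y\to x} \tag{5}
$$

with a stochastic matrix $p_{y\to x}$. The eigenvalues of a stochastic matrix lie in the unit disk. Thus Eq. (4) holds for all $\varepsilon<1/2$ and for all but finitely many larger values.

Some condition like Eq. (4) is necessary. A homogeneous ring read with only the symbols "forward" and "backward" produces two independent Poisson streams, as does an equilibrium ring with a biased detector.

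Let $E_{ij}$ denote the matrix with a single unit entry at position $(i,j)$. Condition (4) states that the click matrices $J_a$ span all matrices supported on $G$,

$$
J_a:=\sum_{x\in G}k_xM_{xa}E_x,\qquad \operatorname{span}\{J_a\}=\mathcal E:=\operatorname{span}\{E_x:x\in G\}. \tag{6}
$$

We aim to reconstruct the direct jumps within $V$ and the excursions through $H$, which are described by

$$
K=L_{VV},\qquad \psi(t)=L_{VH}\,e^{L_{HH}t}L_{HV}. \tag{7}
$$

Consider the trajectory that shows the state whenever it lies in $V$ and a blank otherwise. Its path weight contains a factor $k_{ij}$ for each direct jump, a factor $\psi_{ij}(t)$ for each excursion, and time-symmetric survival factors. Its irreversibility rate is therefore (cf. [6,14])

$$
\sigma_V=\sum_{\substack{i,j\in V\\ i<j}}\Big[\Phi(p_ik_{ij},p_jk_{ji})+\int_0^\infty\!dt\,\Phi\big(p_i\psi_{ij}(t),p_j\psi_{ji}(t)\big)\Big], \tag{8}
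$$

with $\Phi(f_1,f_2)=(f_1-f_2)\ln(f_1/f_2)$ and $\Phi(0,0)=0$. This trajectory is a coarse graining of $\gamma$ and determines $\Gamma$, so that $\sigma\ge\sigma_V\ge\hat\sigma$.

***Exact error correction—*** Let $\mathcal N(u)$ be the set of states joined to $u$ by a monitored link. Two distinct states of $V$ are *twins* if $\mathcal N(u)=\mathcal N(v)$, and this relation divides $V$ into classes. A *twin mixing* is an invertible real $n\times n$ matrix $S$ that is block diagonal with respect to these classes and satisfies $S\mathbf 1=\mathbf 1$.

Our first main result is that twin mixings are the only ambiguity that errors can create. *Suppose that two models have the same joint rates for one, two and three clicks at all time separations. Then they have the same dark count rates and, after renumbering states, the same graph $G$. Moreover, there is a twin mixing $S$ with*

$$
p'=pS,\qquad K'=S^{-1}KS,\qquad \psi'(t)=S^{-1}\psi(t)S,\qquad J_a'=S^{-1}J_aS. \tag{9}
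$$

Primes refer to the second model, and all vectors and matrices in Eq. (9) are restricted to $V$. The statement holds for all values of the rates, and the two models may have different numbers of hidden states.

The proof has two steps. First, the click correlations determine the $J_a$ in an unknown basis (Appendix A). This step adapts the standard linear representation of hidden Markov processes [15–17]. Second, the space $\mathcal E$ fixes that basis up to twins (Appendix B). It is known that $\mathcal E$ determines the isomorphism class of the graph [18], but here the basis itself is needed.

The usual identifiability theorems for hidden Markov models [19,20] do not give Eq. (9), since they assume a generic or invertible transition matrix. For the sequence of monitored transitions, this matrix has two equal rows as soon as two links share a state.

To turn Eq. (9) into an estimator, we call a twin mixing *admissible* if $p'$ is positive and if $J'_a$, $\psi'(t)$ and the off-diagonal part of $K'-\sum_aJ_a'$ have nonnegative entries. Let $\sigma_V'$ denote Eq. (8) evaluated with the primed quantities. Then

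$$
\sigma^\star:=\inf_{S\text{ admissible}}\sigma_V'\ \le\ \sigma_V\ \le\ \sigma, \tag{10}
$$

because $S=I$ is admissible. Twin mixings form a group, so Eq. (9) shows that $\sigma^\star$ depends only on the click correlations. It is therefore a valid estimator for every topology and for arbitrarily biased errors.

Without twins, the only twin mixing is $S=I$, and we obtain

$$
G\text{ has no twins}\quad\Longrightarrow\quad \sigma\ \ge\ \sigma^\star=\sigma_V\ \ge\ \hat\sigma. \tag{11}
$$

The faulty record then yields at least the full error-free waiting-time bound. It also determines $M$ and the complete statistics of $\Gamma$, so any other inference method for error-free transitions can be applied without loss. Graphs without twins include every set of disjoint links, every complete graph, every chain except the one with two links, and every ring except the one with four states.

The reconstruction is explicit and requires no short-time limit. Given an upper bound on $N$, it uses finitely many time averages. Without twins, it yields $p$, $K$, $M$ and $d_a$ with statistical errors of order $T^{-1/2}$ (Appendix E).

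***Fully monitored networks—*** The response bounds of Ref. [9] concern networks in which all transitions are monitored. The errors are symmetric, which means $M_{\tilde x\tilde a}=M_{xa}$ for a known reversal $a\mapsto\tilde a$ of the symbols. The uncorrected estimate studied there loses an amount of order $\varepsilon$ whenever transitions with different affinities are confused.

Our second main result removes this loss even in the presence of twins (Appendix C). *For any two fully monitored models with symmetric errors,*

$$
\text{equal joint rates of up to three clicks}\quad\Longrightarrow\quad\sigma'=\sigma. \tag{12}
$$

An observer who knows that the system belongs to this class obtains the true $\sigma$ from any model in the class that reproduces the click correlations. For the errors (5), this holds for every topology, all rates and every $\varepsilon<1/2$, without knowledge of $\varepsilon$ or $p_{y\to x}$.

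***Optimal response to errors—*** We return to unrestricted models and ask how much twins can cost. Let the symbols be the monitored transitions, and assume $|M_{yx}-\eta_y\delta_{yx}|\le\varepsilon$ with detection efficiencies $\eta_y>0$. For every network and all sufficiently small $\varepsilon\ge0$,

$$
0\le\sigma_V-\sigma^\star\le c\,\varepsilon, \tag{13}
$$

where $c$ depends only on $L$, $G$ and the $\eta_y$ (Appendix D). In particular, blackouts and dark counts alone never cause a loss.

A loss of first order can be unavoidable. Let $H$ be empty and let all rates $k_{ij}$ be positive, so that every link outside $G$ is present but unmonitored. Then $\sigma_V=\sigma$, and no valid estimator exceeds $\sigma^\star$. *For the errors (5) with $p_{y\to x}>0$ for all $x\ne y$, the response of this optimal estimator is*

$$
\mathcal R^\star:=\lim_{\varepsilon\to0}\frac{\sigma-\sigma^\star}{\varepsilon}=\sum_{(u,v)}\max\{\alpha_{uv}g_{uv},\,-\beta_{uv}g_{uv}\}. \tag{14}
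$$

This is our third main result, also proved in Appendix D. The sum runs over ordered pairs of twins. The errors enter through

$$
\alpha_{uv}=\min_{w\in\mathcal N(u)}\frac{k_{wv}}{k_{wu}}\,p_{(wv)\to(wu)},\qquad
\beta_{uv}=\min_{w\in\mathcal N(u)}\frac{k_{uw}}{k_{vw}}\,p_{(uw)\to(vw)}. \tag{15}
$$

With the affinities $s_{ij}=\ln[p_ik_{ij}/(p_jk_{ji})]$, the function $h(s)=s+1-e^{-s}$ and $h_{ij}=h(s_{ij})$, the remaining factor is

$$
\begin{aligned}
g_{uv}={}&\sum_{w\ne u,v}\big[p_wk_{wu}(h_{wv}-h_{wu})+p_uk_{vw}(h_{vw}-h_{uw})\big]\\
&+p_u(\lambda_v-\lambda_u)h_{uv}+(p_u-p_v)k_{vu}h_{vu}.
\end{aligned} \tag{16}
$$

Only errors that replace one endpoint of a transition by its twin contribute to $\mathcal R^\star$. For every graph $G$ with twins, $\mathcal R^\star>0$ for almost all positive rates. Together with Eq. (11), this shows that a valid estimator can attain $\sigma_V$ for all models with a given graph $G$ if and only if $G$ has no twins.

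***Illustration—*** Take the six-state network of Ref. [9], with links $12$, $13$, $24$, $34$, $35$, $46$ and $56$, and monitor $13$, $24$ and $56$. These three links are disjoint and touch every state. The faulty record therefore determines all fourteen rates, and $\sigma^\star=\sigma$. This includes the error rates $\varepsilon=0.05$ and $0.3$ studied numerically in Ref. [9], and it remains true for biased errors.

For the smallest example with twins, take a three-state equilibrium network with $k_{12}=k_{21}=k_{13}=k_{31}=1$ and $k_{23}=k_{32}=2$. Monitoring $13$ and $23$ makes $1$ and $2$ twins. The mixing $S=I+\theta(E_{12}-E_{11})$ gives

$$
\begin{gathered}
k'_{12}=\frac{1+\theta-\theta^2}{1-\theta},\qquad k'_{13}=\frac{1-2\theta}{1-\theta},\\
k'_{21}=k'_{31}=1-\theta,\qquad k'_{23}=2,\qquad k'_{32}=2+\theta.
\end{gathered} \tag{17}
$$

The cycle affinity of this network is $\ln[(2+2\theta-2\theta^2)/(2-3\theta-2\theta^2)]$. For the errors (5) with positive $p_{y\to x}$ and $0<\varepsilon<1/2$, the mixing is admissible for small $|\theta|$. A driven network with a biased detector then has exactly the same record statistics as the equilibrium network. Monitoring the third link as well removes the twins and hence the ambiguity.

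***Outlook—*** Whether faulty observations of transitions can be corrected exactly depends on where the monitored links are placed. This gives a design rule for experiments: avoid two states with the same monitored neighbors.

Our results are specific to finite Markov networks with independent errors, accurate click times and the rank condition (4). Outside this class, Eq. (2) remains available for symmetric errors. Detectors with memory and detectors with fewer symbols than monitored transitions are natural next cases. It also remains open how the required observation time grows as $M$ approaches a rank-deficient matrix.

## End Matter

***Appendix A: From click correlations to matrices—*** In this appendix, $p$, $\mathbf 1$ and $J_a$ refer to all $N$ states, and $e_i$ denotes a unit column vector. Set $\hat J_a=J_a+d_aI$. The joint rate of clicks $a_1,\dots,a_m$ with positive separations $t_1,\dots,t_{m-1}$, regardless of other clicks in between, is

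$$
p\,\hat J_{a_1}e^{Lt_1}\hat J_{a_2}\cdots e^{Lt_{m-1}}\hat J_{a_m}\mathbf 1. \tag{A1}
$$

*Measured quantities.* Choose at least $N$ distinct numbers $z>0$. Let $\phi_{az}(t)$ be the sum of $e^{-z|t-t'|}$ over the times $t'<t$ of clicks $a$, and let $\chi_{az}(t)$ be the same sum over $t'>t$. Together with $\phi_0=\chi_0=1$, these form column vectors $\phi$ and $\chi$.

Let $Q$ be the stationary average of $\phi\chi^{\mathsf T}$. Let $Q_a$ be the mean sum of $\phi\chi^{\mathsf T}$ over the times of clicks $a$, per unit time. Both involve at most three clicks. Equation (A1) gives

$$
Q=UW,\qquad Q_a=U\hat J_aW, \tag{A2}
$$

where $U$ has the rows $p$ and $p\hat J_a(z-L)^{-1}$, and $W$ has the columns $\mathbf 1$ and $(z-L)^{-1}\hat J_a\mathbf 1$.

The matrix $Q_L=ULW$ is also known. Its row $0$ vanishes. Since $(z-L)^{-1}L=z(z-L)^{-1}-I$, its row $az$ equals $z$ times row $az$ of $Q$ minus row $0$ of $Q_a$.

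*Row and column spaces.* The resolvents at $N$ distinct points span the algebra $\mathbb R[L]$ of polynomials in $L$. Indeed, multiplying them by the invertible element $\prod_m(z_m-L)$ of this algebra gives the products $\prod_{m\ne l}(z_m-L)$. These span all polynomials of degree below $N$, which suffices by the Cayley–Hamilton theorem.

By Eq. (6), the vectors $pJ_a$ span the same space as the $e_j^{\mathsf T}$ with $j\in V$. The dark counts only add multiples of $p$ to the rows of $U$. The same reasoning applies to $W$. The row space of $U$ and the column space of $W$ are thus

$$
\mathcal U=\mathbb Rp+\sum_{j\in V}e_j^{\mathsf T}\mathbb R[L],\qquad \mathcal W=\mathbb R\mathbf 1+\sum_{i\in V}\mathbb R[L]\,e_i. \tag{A3}
$$

Both are invariant under the algebra $\mathfrak A$ generated by $I$, $L$ and the $E_{ij}$ with $i,j\in V$.

*Representation.* Let $r$ be the rank of $Q$, and choose matrices $A$ and $B$ with $AQB=I_r$. The columns of $QB$ span the column space of $Q$, so $Q=QBZ$ for some $Z$. Multiplying by $A$ gives $Z=AQ$, and hence $QBAQ=Q$. For $\Theta=WBAU$, this means

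$$
\mathbf u\,\Theta\,\mathbf w=\mathbf u\mathbf w\qquad\text{for all }\mathbf u\in\mathcal U,\ \mathbf w\in\mathcal W. \tag{A4}
$$

For $X\in\mathfrak A$, define $\rho(X)=AUXWB$. Equation (A4) and the invariance of $\mathcal U$ and $\mathcal W$ imply

$$
\rho(I)=I_r,\qquad \rho(X)\rho(Y)=\rho(XY),\qquad pX\mathbf 1=\bar p\,\rho(X)\,\bar{\mathbf 1}, \tag{A5}
$$

with $\bar p=pWB$ and $\bar{\mathbf 1}=AU\mathbf 1$. The observer obtains these two vectors from row $0$ and column $0$ of $Q$, and also knows $\rho(\hat J_a)=AQ_aB$ and $\rho(L)=AQ_LB$.

Let $\iota$ be the $r\times n$ matrix with columns $AUe_i$, and let $\kappa$ be the $n\times r$ matrix with rows $e_i^{\mathsf T}WB$, where $i\in V$. By Eq. (A4),

$$
\kappa\iota=I_n,\qquad \kappa\rho(X)\iota=X_{VV},\qquad \bar p\,\iota=p_V,\qquad\kappa\bar{\mathbf 1}=\mathbf 1_V. \tag{A6}
$$

Complete the columns of $\iota$ to a basis of $\mathbb R^r$ by a basis of $\ker\kappa$. In this basis, which the observer does not yet know, $\rho(E_{ij})$ is the matrix unit $E_{ij}$ for all $i,j\in V$. In particular, $\rho(J_a)$ is traceless, so that

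$$
d_a=\frac1r\operatorname{tr}\rho(\hat J_a),\qquad \rho(J_a)=\rho(\hat J_a)-d_aI_r. \tag{A7}
$$

The correlations thus determine the dark count rates and the space $\rho(\mathcal E)=\operatorname{span}\{\rho(J_a)\}$.

***Appendix B: Recovering the states—*** By solving linear equations, the observer finds the algebra of $r\times r$ matrices

$$
\mathcal B=\{Y:\ Y\rho(\mathcal E)\subseteq\rho(\mathcal E)\ \text{ and }\ \rho(\mathcal E)Y\subseteq\rho(\mathcal E)\}. \tag{B1}
$$

We evaluate $\mathcal B$ in the basis just constructed, assigning an empty neighborhood to the $r-n$ additional indices. Suppose that $Y\in\mathcal B$ and $Y_{uv}\neq0$. For $w\in\mathcal N(v)$, the matrix $YE_{vw}$ has a nonzero entry at $(u,w)$, so $w\in\mathcal N(u)$. For $w\in\mathcal N(u)$, the matrix $E_{wu}Y$ has a nonzero entry at $(w,v)$, so $w\in\mathcal N(v)$. The latter step uses that $G$ is closed under reversal. Hence $\mathcal N(u)=\mathcal N(v)$.

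Conversely, $E_{uv}\in\mathcal B$ whenever $\mathcal N(u)=\mathcal N(v)$. Thus $\mathcal B$ consists of all block-diagonal matrices with one block for each twin class and, if $r>n$, one block for the additional indices.

The minimal nonzero idempotents in the center of $\mathcal B$ are the projectors onto these blocks. The projector onto the additional indices is the only one that annihilates $\rho(\mathcal E)$. The others are the matrices $\rho(\Pi_C)$, where $\Pi_C=\sum_{i\in C}E_{ii}$ and $C$ runs over the twin classes. These matrices are therefore determined by the data.

The rank of $\rho(\Pi_C)$ is the size of $C$. Two classes $C$ and $D$ are joined by all possible monitored links if $\rho(\Pi_C)\rho(\mathcal E)\rho(\Pi_D)\ne0$, and by none otherwise. No monitored link lies within a class. This determines $G$.

Without twins, every class is a single state, and Eq. (A5) gives the explicit formula

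$$
p_iX_{ij}=\bar p\,\rho(E_{ii})\,\rho(X)\,\rho(E_{jj})\,\bar{\mathbf 1},\qquad i,j\in V. \tag{B2}
$$

The choices $X=I$, $L$ and $J_a$ yield $p_i$, $K$ and $M$. The kernel $\psi(t)$ follows from $X=L\Pi_He^{\Pi_HL\Pi_Ht}L$ with $\Pi_H=I-\Pi_V$. The image of this matrix under $\rho$ is known by Eq. (A5).

To prove Eq. (9) in general, apply the construction to both models with the same $A$ and $B$ and the same $\max(N,N')$ values of $z$. The dark count rates and graphs agree. We number the states such that $\rho(\Pi_C)=\rho'(\Pi_C)$ for every class. Summing over classes gives $\iota\kappa=\iota'\kappa'$.

The matrix $S=\kappa\iota'$ therefore has the inverse $\kappa'\iota$. Whenever $\rho(X)=\rho'(X')$, Eq. (A6) yields

$$
S^{-1}X_{VV}S=\kappa'\iota\kappa\,\rho(X)\,\iota\kappa\iota'=\kappa'\rho'(X')\,\iota'=X'_{VV}. \tag{B3}
$$

For $X=X'=\Pi_C$, this shows that $S$ is block diagonal. The other choices of $X$ listed above give the relations for $K'$, $J_a'$ and $\psi'$. Finally, $p_VS=\bar p\,\iota\kappa\iota'=\bar p\,\iota'=p'_V$ and $S\mathbf 1_V=\kappa\iota'\kappa'\bar{\mathbf 1}=\kappa\bar{\mathbf 1}=\mathbf 1_V$. This completes the proof of Eq. (9).

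***Appendix C: Fully monitored networks with symmetric errors—*** The two models in Eq. (12) are related by a twin mixing $S$. Set $\omega_{ij}=k_{ji}/k_{ij}$, and define a linear map on $\mathcal E$ by $R(E_{ij})=\omega_{ij}E_{ji}$. Symmetry of the errors means $R(J_a)=J_{\tilde a}$, and likewise $R'(J_a')=J'_{\tilde a}$.

Since the $J_a$ span $\mathcal E$, it follows that $R'(S^{-1}YS)=S^{-1}R(Y)S$ for all $Y\in\mathcal E$. For $Y=E_{ij}$ and $(uv)\in G$, the entry $(v,u)$ of this identity reads

$$
\omega'_{uv}\,(S^{-1})_{ui}\,S_{jv}=\omega_{ij}\,(S^{-1})_{vj}\,S_{iu}. \tag{C1}
$$

For each class $C$, fix a neighbor $j_0$ of its states. Since $(SS^{-1})_{j_0j_0}=1$, there is a state $v_0$ in the class of $j_0$ with $S_{j_0v_0}(S^{-1})_{v_0j_0}\ne0$. For $i,u\in C$, Eq. (C1) with $j=j_0$ and $v=v_0$ becomes

$$
(S^{-1})_{ui}=\frac{\xi_i}{\zeta_u}S_{iu},\qquad \xi_i=\omega_{ij_0},\qquad\zeta_u=\frac{\omega'_{uv_0}S_{j_0v_0}}{(S^{-1})_{v_0j_0}}, \tag{C2}
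$$

where $\xi_i$ and $\zeta_u$ are nonzero. Substituting Eq. (C2) into both sides of Eq. (C1) gives

$$
\ln\omega'_{uv}+\ln|\zeta_v/\zeta_u|=\ln\omega_{ij}+\ln|\xi_j/\xi_i|\qquad\text{whenever }(S^{-1})_{ui}S_{jv}\ne0. \tag{C3}
$$

Now consider the weights $F=p'_u(S^{-1})_{ui}k_{ij}S_{jv}$ for $(ij),(uv)\in G$, which may have either sign. By Eq. (9), their sum over $(ij)$ is $p'_uk'_{uv}$, and their sum over $(uv)$ is $p_ik_{ij}$.

We multiply Eq. (C3) by $F$ and sum over both transitions. The terms with $\zeta$ and $\xi$ vanish because the stationary fluxes into and out of each state balance. What remains is

$$
\sum_{(uv)}p'_uk'_{uv}\ln\omega'_{uv}=\sum_{(ij)}p_ik_{ij}\ln\omega_{ij}. \tag{C4}
$$

The two sides equal $-\sigma'$ and $-\sigma$, which proves Eq. (12).

***Appendix D: Response in the presence of twins—*** All vectors and matrices are now restricted to $V$. All constants below are independent of the admissible mixing $S$.

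*Admissible mixings are close to permutations.* For $i\in V$, choose $x=(ij)\in G$. Then $J_x\mathbf 1=\eta_xk_xe_i+O(\varepsilon)$. Admissibility requires $S^{-1}J_x\mathbf 1=J'_x\mathbf 1\ge0$, so

$$
(S^{-1})_{ui}\ge-c_1\varepsilon\,\mu_u,\qquad \mu_u=\max_l|(S^{-1})_{ul}|. \tag{D1}
$$

For $c_1\varepsilon<1$, the maximum is attained at a positive entry. The rows of $S^{-1}$ sum to one, so $1\ge\mu_u(1-nc_1\varepsilon)$.

Similarly, for $j\in V$ choose $x=(ij)\in G$. Then $pJ_x=\eta_xp_ik_xe_j^{\mathsf T}+O(\varepsilon)$, and $pJ_xS=p'J_x'\ge0$ gives

$$
S_{jv}\ge-c_2\varepsilon\,\nu_v,\qquad\nu_v=\max_l|S_{lv}|. \tag{D2}
$$

Since $p'$ is positive and $p'\mathbf 1=p\mathbf 1\le1$, we have $1\ge p_v'=\sum_lp_lS_{lv}\ge\nu_v(\min_lp_l-c_2\varepsilon)$. For small $\varepsilon$, the entries of both $S$ and $S^{-1}$ are therefore bounded, and their negative parts are $O(\varepsilon)$.

For each $u$, choose a state $\pi(u)$ with $(S^{-1})_{u\pi(u)}\ge1/n$. It lies in the class of $u$. For $v\ne u$, every term in $\sum_l(S^{-1})_{ul}S_{lv}=0$ is at least $-O(\varepsilon)$, so $S_{\pi(u)v}=O(\varepsilon)$. Row $\pi(u)$ of $S$ thus equals $e_u^{\mathsf T}+O(\varepsilon)$, which forces $\pi$ to be a permutation.

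Renumbering the primed states within their classes changes neither admissibility nor $\sigma_V'$. We may therefore assume

$$
S=I+\varepsilon X, \tag{D3}
$$

where $X$ is uniformly bounded and block diagonal, with $X\mathbf 1=0$.

*Proof of Eq. (13).* The function $\Phi$ is nonnegative and jointly convex. For $f_1,f_2>0$ and $s=\ln(f_1/f_2)$, its tangent plane gives

$$
\Phi(f_1',f_2')\ge\Phi(f_1,f_2)+h(s)(f_1'-f_1)+h(-s)(f_2'-f_2). \tag{D4}
$$

We apply this to all terms of Eq. (8) with positive unprimed arguments, and use $\Phi\ge0$ for terms whose unprimed arguments both vanish. By Eq. (D3), both $|p_i'k_{ij}'-p_ik_{ij}|$ and $\int dt\,|p_i'\psi_{ij}'-p_i\psi_{ij}|$ are $O(\varepsilon)$. It remains to show that $s$ is bounded uniformly in $t$.

By Eq. (7), it suffices to compare $(e^{L_{HH}t})_{lm}$ with $(e^{L_{HH}t})_{ml}$. If $l$ and $m$ lie in different connected components of $H$, both vanish. Otherwise, both are positive for $t>0$. As $t\to0$, both scale as $t^\ell$, where $\ell$ is the distance between $l$ and $m$ within $H$. As $t\to\infty$, both decay with the Perron eigenvalue of their component and positive prefactors. Their ratio is thus bounded away from zero and infinity, which proves Eq. (13).

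*Optimality for empty $H$.* Let $S$ be admissible with $\sigma_V'<\infty$. Then $L'=S^{-1}LS$ has vanishing row sums and nonnegative off-diagonal entries. It is irreducible because its zero eigenvalue is simple and $p'$ is positive. Every transition has a reverse because $\sigma_V'$ is finite.

By Appendix B, $S^{-1}\mathcal ES=\mathcal E$, so the $J'_a$ span $\mathcal E$. Hence $k_x'\ge\sum_a(J_a')_x>0$ for $x\in G$, and $M'_{xa}=(J'_a)_x/k'_x$ is an error matrix that satisfies Eq. (4). With the same dark counts, the primed quantities thus define a model.

The path weights of the record are $p\,e^{L_0t_0}\hat J_{a_1}e^{L_0t_1}\cdots\mathbf 1$ with $L_0=L-\sum_a\hat J_a$. They are invariant under Eq. (9). Every valid estimator is therefore at most $\sigma'=\sigma_V'$, and hence at most $\sigma^\star$.

*Proof of Eq. (14).* For the errors (5), Eq. (D3) gives $J_x'=J_x+\varepsilon k_x(E_xX-XE_x)+O(\varepsilon^2)$. Apart from the entry $x$ of $J_x'$, which stays positive, the only entries affected by $X$ at first order are

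$$
\begin{aligned}
(J'_{(wu)})_{wv}&=\varepsilon\,\big[k_{wv}\,p_{(wv)\to(wu)}+k_{wu}X_{uv}\big]+O(\varepsilon^2),\\
(J'_{(vw)})_{uw}&=\varepsilon\,\big[k_{uw}\,p_{(uw)\to(vw)}-k_{vw}X_{uv}\big]+O(\varepsilon^2),
\end{aligned} \tag{D5}
$$

where $u$ and $v$ are twins and $w\in\mathcal N(u)$. Admissibility therefore requires

$$
-\alpha_{uv}-O(\varepsilon)\le X_{uv}\le\beta_{uv}+O(\varepsilon). \tag{D6}
$$

Conversely, any fixed $X$ with $-\alpha_{uv}<X_{uv}<\beta_{uv}$ is admissible for small $\varepsilon$. The entries (D5) are then positive. The remaining entries $y\ne x$ of $J_x'$ on $G$ equal $\varepsilon k_yp_{y\to x}+O(\varepsilon^2)>0$, and those outside $G$ vanish. The sum $\sum_xJ_x$ is the monitored part of $L$ and consists of entire blocks $\Pi_CL\Pi_D$, so $\sum_xJ_x'$ is the monitored part of $L'$. The unmonitored rates and $p'$ stay positive by continuity.

Next, write $X=\sum_{(u,v)}X_{uv}(E_{uv}-E_{uu})$. In the direction $Y=E_{uv}-E_{uu}$, we have $\delta p=pY$ and $\delta L=LY-YL$. The fluxes $f_{ij}=p_ik_{ij}$ therefore change by

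$$
\begin{gathered}
\delta f_{wv}=-\delta f_{wu}=p_wk_{wu},\qquad \delta f_{vw}=-\delta f_{uw}=p_uk_{vw}\qquad(w\ne u,v),\\
\delta f_{uv}=p_u(\lambda_v-\lambda_u),\qquad \delta f_{vu}=(p_u-p_v)k_{vu}.
\end{gathered} \tag{D7}
$$

With $\partial\sigma/\partial f_{ij}=h_{ij}$, we obtain

$$
\sigma'=\sigma+\varepsilon\sum_{(u,v)}g_{uv}X_{uv}+O(\varepsilon^2) \tag{D8}
$$

uniformly for bounded $X$. Minimizing each term over its interval gives Eq. (14).

Finally, $g_{uv}$ is a real-analytic function of the positive rates. Let $k_{uv}\to0$ with the other rates fixed such that $\lambda_u\ne\lambda_v$ in the limit. The vector $p$ has a positive limit, and $h_{uv}$ diverges as $1/k_{uv}$. All other terms in Eq. (16) grow at most logarithmically. Thus $g_{uv}$ is not identically zero, and its zeros form a set of measure zero. Since $\alpha_{uv},\beta_{uv}>0$, it follows that $\mathcal R^\star>0$ for almost all rates.

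***Appendix E: Finite observation time—*** We fix a model without twins and a unit of time. All orders in this appendix are meant in probability.

The contributions of successive unit intervals to the empirical $Q$ and $Q_a$ have finite moments, because the clicks are dominated by a Poisson process. Their covariances decay exponentially, because the weights $e^{-z|t-t'|}$ and the correlations of the network do. Truncation at the ends of the record changes the averages by $O(1/T)$. The empirical matrices thus have errors $O(T^{-1/2})$.

We decide whether a singular value, a matrix or a rate vanishes by comparing its size with $T^{-1/4}$. For quantities known to $O(T^{-1/2})$, these decisions are correct with probability tending to one. This fixes $r$. We construct $A$ and $B$ by inverting the $r\times r$ submatrix of the empirical $Q$ whose determinant has the largest modulus. Then $\rho(J_a)$, $\rho(L)$, $d_a$, $\bar p$ and $\bar{\mathbf 1}$ have errors $O(T^{-1/2})$.

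The space $\rho(\mathcal E)$, the algebra $\mathcal B$ and its center are, in turn, ranges or kernels of linear maps that depend smoothly on the preceding results. By Wedin's theorem, a singular subspace separated by a gap changes at most linearly in a small perturbation [21]. The orthogonal projectors onto these three spaces therefore have errors $O(T^{-1/2})$.

Now project a fixed Gaussian random matrix onto the center. The exact result is a linear combination of the block projectors with almost surely distinct coefficients. It is diagonalizable, so its eigenvalues shift by $O(T^{-1/2})$ [21] and can be grouped with the same threshold. The spectral projectors of the groups are contour integrals of the resolvent, so they have errors of the same order.

Equation (B2) then gives $p_V$, $K$ and $M$ with errors $O(T^{-1/2})$, up to the numbering of states. If $H$ is empty, $\sigma$ is a smooth function of the positive rates and is estimated with the same accuracy.
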